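\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\PE}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Emb}{\mathrm{Emb}}

\title{Long embeddings and general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K_{n,j}$ be the space of long embeddings of $\R^j$ in $\R^n$, with $n-j\geq 3$. Budney proved that $\K_{n,j}$ is $(2n-3j-4)$--connected, computed the next homotopy group together with a generator, and showed that graphing $\Omega\K_{n-1,j-1}\to\K_{n,j}$ is onto on homotopy groups through degree $2n-2j-5$. This paper proves these results from isotopy extension, transversality and the Hurewicz theorem. No disjunction theorem, embedding calculus, spectral sequence or surgery is assumed. Haefliger's computation of the first non-trivial groups of knotted spheres comes out as a special case.
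\end{abstract}

\maketitle

\section{Introduction}

Haefliger \cite{Hae} found that smooth embeddings of $S^j$ in $S^n$, with $n-j\geq3$, begin to knot when $2n-3j-3=0$. The knots then form a copy of $\Z$ or $\Z_2$, according to the parity of $n-j$. Budney \cite{Bud} showed that each of these groups ends a sequence of homotopy groups of embedding spaces, and that the whole sequence is generated by one family of long knots. This paper gives an elementary proof of Budney's theorem, Haefliger's computation included.

The idea is to look at a concordance from above. A small corrugation makes its projection an immersion. After that, a dimension count decides whether it can be collapsed away from a point at infinity. In the first dimension where the collapse fails, the failures can be counted, and the count computes the homotopy group.

\begin{defn}\label{defs}
Let $I=[0,1]$, $c=n-j$ and $S^c=\R^c\cup\{\infty\}$.
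\begin{itemize}
\item $\K_{n,j}$ is the space of embeddings $I^j\to I^j\times\R^c$ which are standard, $x\mapsto(x,0)$, near the boundary and take interior to interior. Extension by the standard embedding makes it equivalent to the space of embeddings $\R^j\to\R^n$ which are standard outside a ball. In particular $\K_{n,0}=\R^n$.
\item Let $p=j-1$. The faces of $I^p\times I$ are the \emph{bottom} $I^p\times0$, the \emph{top} $I^p\times1$ and the \emph{sides} $\partial I^p\times I$. The same words are used for $I^p\times S^c\times I$. A \emph{concordance} is an embedding
\[F\colon I^p\times I\to I^p\times S^c\times I\]
which is standard near the bottom and sides, takes interior to interior and open top face to open top face, and is transverse to the top. The space of concordances is $\X_{n,j}$.
\item $\PE_{n,j}\subset\X_{n,j}$ consists of the concordances with image in $I^p\times\R^c\times I$. This is the pseudoisotopy embedding space. Reordering factors gives $\K_{n,j}\subset\PE_{n,j}$.
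\item The \emph{graphing map} $\gr\colon\Omega\K_{n-1,j-1}\to\K_{n,j}$ sends a smooth loop $\gamma$, stationary near its ends, to $(x,t)\mapsto(\gamma_t(x),t)$.
\item Let $f\colon I\to I\times\R^c$ be a long immersion whose only self-intersections are two double points $f(t_1)=f(t_3)$ and $f(t_2)=f(t_4)$, where $t_1<t_2<t_3<t_4$. Assume the two tangents at each are independent. The unit vectors normal to both tangents form a $(c-2)$--sphere. Pushing the earlier strand a little in such a direction, at each double point, defines the \emph{resolution}
\[r\colon S^{c-2}\times S^{c-2}\to\K_{c+1,1}.\]
\end{itemize}
\end{defn}

\begin{thm}[Budney {\cite[Proposition 3.9, Theorem 3.13]{Bud}}]\label{main}
Let $j\geq1$ and $c=n-j\geq3$.
\begin{enumerate}
\item $\PE_{n,j}$ is $(2n-2j-5)$--connected, and $\gr\colon\Omega\K_{n-1,j-1}\to\K_{n,j}$ is onto on $\pi_i$ for $i\leq2n-2j-5$.
\item $\K_{n,j}$ is $(2n-3j-4)$--connected.
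\item If $2n-3j-3\geq0$, then
\[
\pi_{2n-3j-3}\K_{n,j}\cong
\begin{cases}
\Z& j=1\text{ or }n-j\text{ odd},\\
\Z_2& j>1\text{ and }n-j\text{ even}.
\end{cases}
\]
A generator is the $(j-1)$--fold graph of the class $\rho\in\pi_{2c-4}\K_{c+1,1}$ whose Hurewicz image is $[r]$.
\end{enumerate}
\end{thm}

For $n-j\leq2$, statement (2) is vacuous.

The proof in \cite{Bud} rests on four substantial results: Goodwillie's theorem on concordance embeddings \cite{Good}, the third stage of the embedding calculus tower for long knots \cite{BCSS}, Turchin's homology computations \cite{Tur}, and Haefliger's computation by surgery \cite{Hae}. The first can be traded for Morlet's disjunction lemma and a delooping argument (see \cite{BLR} and \cite[Section 2]{GKK}). The proof of Morlet's lemma in turn starts from Hudson's theorem that concordance implies isotopy \cite{Hud}; see the outline in \cite{Kup}. That trade does not compute the groups in (3). None of these results is used here.

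Section~\ref{fib} sets up two standard fibrations. Section~\ref{collapse} proves the connectivity statements. Section~\ref{arcs} defines a count $\lambda$ and shows that it is an isomorphism $\pi_{2c-4}\K_{c+1,1}\to\Z$. Section~\ref{parity} finds the kernel of graphing from an involution on a $1$--manifold, and ends with the consequences for spheres and discs. The sources of the ideas are given at the start of each section.

Embedding spaces have the $C^\infty$ topology, and `equivalence' means weak homotopy equivalence. In a compact family, `standard near a face' is meant uniformly. The bottom and sides of the target then have a collar which meets each member of the family only in its standard part. Besides uniqueness of collars and the Hurewicz theorem, two facts are assumed.
\begin{itemize}
\item Isotopy extension with parameters \cite{Cerf,Pal}: a disc of embeddings of a compact manifold is induced by a disc of ambient diffeomorphisms, fixed near the faces where the embeddings are fixed. Hence restriction maps are Serre fibrations.
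\item Multijet transversality \cite[Theorem II.4.13]{GG}: for a generic smooth map, the jets at tuples of distinct points are transverse to countably many prescribed submanifolds of the multijet spaces. Hence independent equations on these jets have a solution manifold of the expected dimension.
\end{itemize}
From now on $c\geq3$.

\section{Two fibrations}\label{fib}

Both lemmas of this section are known, and proofs are included for completeness. The first is the starting point of \cite{Bud}. The second is a form of the light bulb trick. Its proof is Cerf's half-disc argument, as developed in \cite{BG,KT,Scan}, and is closely related to the delooping trick of \cite{BLR}.

\begin{lem}\label{graph}
There is a fibre sequence $\K_{n,j}\to\PE_{n,j}\to\K_{n-1,j-1}$ whose connecting homomorphism is induced by $\gr$. In particular $\K_{n,1}\simeq\PE_{n,1}$.
\end{lem}

\begin{proof}
Restriction to the top is a fibration. Its fibre is equivalent to $\K_{n,j}$ by uniqueness of collars. The formula for $\gr$ turns a path in $\K_{n-1,j-1}$ starting at the base-point into a concordance, whose top is the end of the path. This maps the path fibration to the restriction fibration, by the identity on the base and by $\gr$ on the fibre. For $j=1$ the base is contractible.
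\end{proof}

\begin{lem}\label{bulb}
$\X_{n,1}$ is weakly contractible, and $\X_{n,j}\simeq\Omega\PE_{n,j-1}$ for $j\geq2$.
\end{lem}

\begin{proof}
Regard $S^c$ as the unit sphere, and use polar coordinates $I\times S^c\to D^{c+1}$, $(x,y)\mapsto(1-x)y$. The standard arc becomes a radius $\iota\colon I\to D^{c+1}$ ending at the centre.

Let $E$ be the space of embedded arcs in $D^{c+1}$ which agree with $\iota$ near $0$ and otherwise lie in the interior. A compact family in $E$ is standard on some $[0,\epsilon]$. Choose embeddings $\sigma_\tau\colon I\to I$, equal to the identity near $0$, which shrink $I$ to $[0,\epsilon]$. Choose an ambient isotopy $\Lambda_\tau$ with $\Lambda_\tau\iota\sigma_\tau=\iota$. Then $\alpha\mapsto\Lambda_\tau\alpha\sigma_\tau$ contracts the family, so $E$ is weakly contractible. Evaluation at $1$ fibres $E$ over the open ball. In polar coordinates, the fibre over the centre is $\X_{n,1}$.

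For $j\geq2$, apply polar coordinates to $S^c$ and the last coordinate $x_p$ of $I^p$. Now let $E$ be the space of embeddings
\[I^{p-1}\times I\times I\to I^{p-1}\times D^{c+1}\times I\]
which satisfy the conditions for a concordance, except that the face $x_p=1$ is free to move over the interior of $D^{c+1}$. The same contraction, in the coordinate $x_p$, shows that $E$ is weakly contractible. Restriction to the free face fibres $E$ over $\PE_{n,j-1}$.

An element of the fibre leaves that face in a normal direction, given by a map $I^{p-1}\times I\to S^c$. This map is prescribed on every face but the top, so it is a contractible choice. By uniqueness of collars, the fibre is therefore equivalent to its subspace of embeddings which are standard near $x_p=1$. That subspace is $\X_{n,j}$.
\end{proof}

\section{Collapsing concordances in high co-dimension}\label{collapse}

This section compares $\PE=\PE_{n,j}$ with $\X=\X_{n,j}$. The outcome, Proposition~\ref{disj}, is a case of Morlet's lemma \cite{BLR}. The method is sunny collapsing, which was introduced by Zeeman \cite{Zee} and carried out for smooth families by Goodwillie \cite{Good}. Much of the difficulty in the smooth setting comes from vertical tangencies. Here these are removed first, by Lemma~\ref{compress}. That lemma is a parametrised form of the compression theorem of Gromov \cite[2.4.5]{Gro} and Rourke--Sanderson \cite{RS}. It is proved by a corrugation of the kind used in convex integration.

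Put $V=I^p\times I$, $N=I^p\times S^c$ and $Q=I^p\times\{\infty\}$. Write a concordance as $F=(g,h)$, with \emph{projection} $g\colon V\to N$ and \emph{height} $h\colon V\to I$. A \emph{hit} is a point of $g^{-1}(Q)$, so $\PE$ consists of the concordances with no hits.

Apply a level-preserving diffeomorphism of $N\times I$, fixed near $Q\times I$, which tilts the standard concordance to $(x,t)\mapsto(x,te_1,t)$. In this section `standard' refers to the tilted concordance. Call $F$ \emph{compressed} if $g$ is an immersion. Let $\X'\subset\X$ be the open set of compressed concordances, and let $\PE'=\PE\cap\X'$. The standard concordance lies in $\PE'$.

\begin{lem}\label{compress}
Suppose $\X$ is connected and $k\geq1$. Every map $(D^k,\partial D^k)\to(\X,\PE)$ is homotopic, as a map of pairs, to one with image in $\X'$.
\end{lem}

\begin{proof}
Let $e$ be the upward unit vector field on $N\times I$. A concordance is compressed exactly when $e$ is nowhere tangent to it.

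\emph{One corrugation.} Suppose that a smooth family $F_b$, $b\in D^k$, carries a nowhere tangent vector field $v$ which has positive vertical component and equals $e$ near the bottom and sides. We compress the family by an arbitrarily $C^0$--small ambient isotopy, fixed near the bottom and sides.

Let $T$ be the tangent bundle of the family. The bundle $T(N\times I)/(T+\R v)$ has rank $c-1\geq2$ over the contractible space $D^k\times V$, and the horizontal vectors map onto it. So there are horizontal fields $\nu_1,\nu_2$ along the family such that $v,\nu_1,\nu_2$ are independent modulo $T$. Multiply $\nu_1,\nu_2$ by a function which vanishes near the bottom and sides, and is a large constant outside a region where $v=e$. Then
\begin{equation}\label{spiral}
e-\nu_1\cos\alpha-\nu_2\sin\alpha\notin T\qquad\text{for all }\alpha.
\end{equation}
In that region \eqref{spiral} holds by independence, and elsewhere it holds because the constant is large.

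Extend $\nu_1,\nu_2$ to horizontal fields on $N\times I$ which depend smoothly on $b$ and vanish near the bottom and sides. Let $\Psi$ be the time-one flow of
\[\epsilon\bigl(\nu_1\sin(h/\epsilon)-\nu_2\cos(h/\epsilon)\bigr),\]
where $h$ is the height coordinate. This flow preserves levels and moves points by $O(\epsilon)$. On each level it is $C^1$--close to the identity, and differentiating in $h$ gives
\[(d\Psi)^{-1}e=e-\nu_1\cos(h/\epsilon)-\nu_2\sin(h/\epsilon)+O(\epsilon).\]
By \eqref{spiral}, $\Psi F_b$ is compressed for small $\epsilon$.

\emph{Iteration.} Take the given family to be smooth. As $\X$ is connected, we may assume that $F_0$, the member at the centre of the disc, is standard. Write $F_b=\Phi_bF_0$ by isotopy extension, with $\Phi_0$ the identity. Factor $\Phi_b=\Theta_m\cdots\Theta_1$, where $\Theta_i=\Phi_{ib/m}\Phi_{(i-1)b/m}^{-1}$. For large $m$, every $d\Theta_i(e)$ has positive vertical component.

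If a family $F'$ is compressed, then $v=d\Theta_i(e)$ is nowhere tangent to $\Theta_iF'$, so one corrugation compresses $\Theta_iF'$. Inductively we obtain a compressed family $\Psi_m\Theta_m\cdots\Psi_1\Theta_1F_0$. Letting the flow times of the $\Psi_i$ decrease to zero joins it to $F_b$. This homotopy is as $C^0$--small as we please, so the boundary of the disc stays in $\PE$.
\end{proof}

\begin{defn}
Let $F$ be compressed. Write $z\prec z'$, and say that $z$ is \emph{under} $z'$, if $g(z)=g(z')$ and $h(z)<h(z')$. A \emph{line} is a segment $\{x\}\times I\subset V$. Its points are called earlier or later according to the coordinate $t$. A \emph{chain of length $l\geq0$} is a sequence $z_0,z_0',z_1,z_1',\dots,z_l$ in which
\begin{itemize}
\item $z_0$ is a hit;
\item $z_i'$ is on the line of $z_i$, and is not earlier than $z_i$;
\item $z_i'\prec z_{i+1}$. This step is called a \emph{jump}.
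\end{itemize}
\end{defn}

In a compact compressed family, distinct points with the same projection are a definite distance apart. Since $F$ is an embedding, they have different heights. Thus $\prec$ is a closed relation.

A line near the sides has no hits and takes no part in $\prec$. A point near the bottom is not a hit and has no point under it. So chains stay uniformly away from the bottom and sides. This remains true after a small perturbation of $g$, so transversality can be applied to chains.

\begin{lem}\label{sun}
Let $F_b$ be a family in $\X'$ over a compact metric space $B$, whose chains have bounded length. Then the family can be deformed within $\X$ into $\PE$, and the members which start in $\PE$ stay there.
\end{lem}

\begin{proof}
We cut the lines short, working backwards along the chains, and then push the cut edge vertically to the top.

\emph{Cutting.} A \emph{cut} is a continuous family of smooth functions $\phi\colon B\times I^p\to(0,1]$ equal to $1$ near $\partial I^p$. Let $V_\phi\subset B\times V$ be the set where $t\leq\phi$. Call $\phi$ \emph{exposed} if no point of its graph is under a point of $V_\phi$. The cut $\phi=1$ is exposed.

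Let $C_i\subset B\times V$ consist of the ends of chains of length at least $i$, together with all later points on their lines. These sets are compact and miss the bottom and sides. $C_0$ contains every hit, and $C_i$ is empty for large $i$. If $z\in C_i$ and $z\prec z'$, then $z'\in C_{i+1}$.

Suppose $\phi$ is exposed and $V_\phi$ misses $C_{i+1}$. Let $U$ be the compact set of points of $V_\phi$ which are under some point of $V_\phi$. It misses both $C_i$ and the graph of $\phi$. So on each line, $U$ is earlier than both.

There is then a cut $\phi'\leq\phi$ whose graph is later than $U$ and earlier than $C_i$. These conditions are convex, so it suffices to satisfy them locally and use a partition of unity. Near a line on which $V_\phi$ misses $C_i$, take $\phi$ itself. Near any other line, take a constant slightly less than the first point of $C_i$ on that line.

Every cut between $\phi'$ and $\phi$ is exposed, because its graph misses $U$. Descending induction on $i$ now gives a path of exposed cuts, from $1$ to a cut $\phi$ for which $V_\phi$ has no hits. Take the path to be stationary at first.

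\emph{Pushing up.} For each $b$ and each cut $\phi$ in the path, we want a smooth function $\psi\colon N\to(0,\infty)$ such that $\psi\circ g-h$ is non-negative on $V_\phi$, vanishes exactly on the graph of $\phi$, and has negative $t$--derivative there. These conditions are again preserved by partitions of unity, on $N$ and on the parameters. So it suffices to find $\psi$ near each $y\in N$.

If no point of the graph projects to $y$, take a large constant. Otherwise, since $\phi$ is exposed, exactly one point $z$ of the graph projects to $y$, and it is the highest point of $V_\phi$ over $y$. As $g$ is an embedding near $z$, we can choose $\psi$ so that
\[\psi\circ g=h+\phi-t\quad\text{near }z.\]
These local choices also work for nearby parameters. Near $\partial N$, and at the start of the path, take $\psi=1$.

Fix a smooth family of diffeomorphisms $\theta_a\colon[0,a]\to I$, $a>0$, which are the identity near $0$, with $\theta_1$ the identity. Then
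\[(x,t)\longmapsto\Bigl(g(z),\ \theta_{\psi(g(z))}\bigl(h(z)\bigr)\Bigr),\qquad z=\bigl(x,\theta_{\phi(x)}^{-1}(t)\bigr),\]
is a concordance. It equals $F_b$ at the start of the path. Its projection has image $g(V_\phi)$, which is contained in $g(V)$ throughout and misses $Q$ at the end.
\end{proof}

\begin{prop}\label{disj}
If $\X$ is connected, then the pair $(\X,\PE)$ is $(2c-4)$--connected.
\end{prop}

\begin{proof}
Take a map $(D^k,\partial D^k)\to(\X,\PE)$ with $1\leq k\leq2c-4$. Compress it, and make the projections generic. By Lemma~\ref{sun}, it is enough to bound the lengths of chains.

A chain of length $l$ satisfies $c$ equations for the hit, and $p+c$ equations for each jump. Its unknowns are the $k$ parameters, $2l+1$ values of $t$, and $p$ coordinates for each distinct line.

Suppose some chain jumps to a line it has already visited, and stop it at the first such jump. It then has length $l\geq1$ and uses $l$ distinct lines. The expected dimension of such chains is
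\[k+(2l+1)+lp-c-l(p+c)=k+1-c-l(c-2)\leq k-(2c-3)<0.\]

Some points of the chain might coincide, so we check that the equations are still independent. Form a graph whose vertices are the distinct points and whose edges are the jumps. The sequence of lines has only one cycle. A cycle in the graph would therefore consist of the jumps around that cycle, each ending where the next begins. This is impossible, because jumps increase the height. So the graph is a forest and the equations are independent. Coincidences only reduce the number of unknowns. Hence no chain returns to a line.

A chain of length $l$ thus uses $l+1$ distinct lines, and the same count gives dimension at most $k+p+1-c-l(c-2)$. This is negative for large $l$, since $c\geq3$.
\end{proof}

\begin{thm}\label{conn}
$\X_{n,j}$ is $(2c-4)$--connected and $\PE_{n,j}$ is $(2c-5)$--connected.
\end{thm}

\begin{proof}
Induct on $j$. For $j=1$, Lemma~\ref{bulb} gives the statement about $\X_{n,j}$. For $j\geq2$, the space $\PE_{n,j-1}$ has co-dimension $c+1$, so it is $(2c-3)$--connected, and Lemma~\ref{bulb} applies again. The statement about $\PE_{n,j}$ follows from Proposition~\ref{disj}.
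\end{proof}

\section{Families of long knots}\label{arcs}

This section treats $j=1$. Put $k=2c-3$, $\X=\X_{c+1,1}$ and $\PE=\PE_{c+1,1}\simeq\K_{c+1,1}$. The space $\X$ is weakly contractible, and $\PE$ is $(k-2)$--connected with $k-2\geq1$. The Hurewicz theorem gives
\[\pi_{k-1}\K_{c+1,1}\cong H_{k-1}\K_{c+1,1}\cong\pi_k(\X,\PE)\cong H_k(\X,\PE),\]
and in this lowest degree homology agrees with oriented bordism.

The upper bound on this group comes from the strata of a discriminant, in the manner of Vassiliev \cite{Vas}. The lower bound is a count in the spirit of the Polyak--Viro formula \cite{PV} and the quadrisecant counts of \cite{BCSS,Bud}. The cycle $r$ goes back to \cite{CCL}; another description of the generator is in \cite{Kos}.

A \emph{wrong crossing} of an arc $(g,h)$ is a pair $s<t$ with $g(s)=g(t)$ and $h(s)>h(t)$.

\begin{prop}\label{cyclic}
$H_k(\X,\PE)$ is cyclic.
\end{prop}

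\begin{proof}
Use the tilted coordinates of Section~\ref{collapse}. Let $\Sigma\subset\X'$ be the closed set of arcs which have a wrong crossing $s<t$ and a hit $q\leq t$. Let $G=\X'\setminus\Sigma$, so that $\PE'\subset G$.

In a compact family in $G$, every jump of a chain moves later along the arc by a definite amount. So chains have bounded length, and by Lemma~\ref{sun} the map $H_k(G,\PE')\to H_k(\X,\PE)$ is zero. The map $H_k(\X',\PE')\to H_k(\X,\PE)$ therefore factors through the image of $H_k(\X',\PE')$ in $H_k(\X',G)$. By Lemma~\ref{compress}, every class in $H_k(\X,\PE)$ comes from a generic disc in $\X'$. It remains to show that the classes of these discs in $H_k(\X',G)$ lie in one cyclic subgroup.

Call an arc in $\Sigma$ \emph{simple} if it has exactly one hit $q$ and exactly one wrong crossing $s<t$, with $q\neq s,t$ and with $g'(s),g'(t)$ independent. Near a simple arc, $\Sigma$ is a submanifold of co-dimension $(c-1)+(c-2)=k$. A small transverse disc defines a \emph{meridian} in $H_k(\X',G)$, up to sign, and this class is constant along paths of simple arcs.

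A generic $k$--disc meets $\Sigma$ transversally in finitely many simple arcs, each having just one double point in its projection. Indeed, a further double point costs at least $c-2\geq1$ more conditions, and every other degeneracy also costs at least one. So the class of the disc is a sum of meridians of such arcs. They are of two types: \emph{inner} if $s<q<t$, and \emph{outer} if $q<s<t$.

\emph{Two such arcs of the same type are joined by a path of simple arcs.} Reparametrise so that they have the same $q,s,t$. Since $S^c$ is simply connected, their projections are joined by a homotopy $g_\tau$ with $g_\tau(s)=g_\tau(t)$ and $g_\tau(q)=\infty$. Make it generic subject to these conditions. Then each $g_\tau$ is an immersion with independent tangents at $s$ and $t$. It passes through $\infty$ only at $q$, and through $g_\tau(t)$ only at $s$ and $t$. This is because each of the excluded events has co-dimension at least $c-1\geq2$.

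By compactness there is a small interval $J$ about $t$ such that $(s,t)$ is the only double point of any $g_\tau$ involving $J$. Choose a height function $h_*$ which is the identity outside $J$, takes $J$ into $(0,1)$, and has $h_*(t)<s$. Every $(g_\tau,h_*)$ is an embedded simple arc, since the double points other than $(s,t)$ lie where $h_*$ is increasing. At $\tau=0$ and $1$ there is only one double point, so linear interpolation joins $h_*$ to the original height through simple arcs.

\emph{The outer meridian is a multiple of the inner one.} Take an arc whose projection has a single double point, a wrong crossing located at $\infty$. Arrange that the two strands are the $e_1$-- and $e_2$--axes in a chart centred at $\infty$. Translate the earlier strand by $y_1\in e_1^\perp$ and the later by $y_2\in e_2^\perp$. This gives a ball of arcs of dimension $2c-2=k+1$. It meets $\Sigma$ in the line $\{y_1=0,\ y_2\in\R e_1\}$ and the ray $\{y_2=0,\ y_1\in\R_{\geq0}e_2\}$.

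One half of the line is outer. The other half and the ray are inner. The boundary sphere of the ball is null-homologous, so the three meridians, suitably signed, sum to zero.
\end{proof}

Return now to the untilted coordinates.

\begin{defn}
Let $(B,\partial B)\to(\X,\PE)$ be a generic family over a compact oriented $k$--manifold. Let $\lambda$ be the signed number of $(b,s,t,u)$, with $s<t$ and $0\leq u\leq1$, such that
\begin{equation}\label{count}
g_b(s)=g_b(t),\qquad g_b\bigl((1-u)s+ut\bigr)=\infty,\qquad h_b(s)>h_b(t).
\end{equation}
\end{defn}

Thus $\lambda$ counts the wrong crossings which enclose a hit. There are $2c$ equations in $k+3=2c$ unknowns. The signs come from the orientation of $(b,s,t,u)$--space and fixed co-orientations of the diagonal in $S^c\times S^c$ and of $\infty\in S^c$.

\begin{lem}\label{lambda}
$\lambda$ defines a homomorphism $H_k(\X,\PE)\to\Z$.
\end{lem}

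\begin{proof}
Consider the solutions of \eqref{count} over a generic bordism, of dimension $k+1$. There are none over $\PE$. The inequality rules out $t=1$, and rules out $s$ lying in the standard collar. It cannot degenerate to an equality with $s\neq t$, since the arcs are embedded. A limit with $s=t$ would satisfy $g_b(s)=\infty$ and $g_b'(s)=0$. These are $2c$ equations in $2c-1$ unknowns, so there is no such limit. The solutions therefore form a compact oriented $1$--manifold, and the same reasons show that the count over $B$ is finite.

Besides the points over the two ends of the bordism, this $1$--manifold has boundary at $u=0$ and $u=1$. Both faces are the set where $g_b(s)=g_b(t)=\infty$ and $h_b(s)>h_b(t)$. In a chart centred at $\infty$, their equations are
\[\bigl(g_b(s)-g_b(t),\,g_b(s)\bigr)=0\qquad\text{and}\qquad\bigl(g_b(s)-g_b(t),\,g_b(t)\bigr)=0.\]
These differ by a linear map of determinant one. Since $u=0$ and $u=1$ have opposite boundary orientations, the two faces cancel.
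\end{proof}

Let $f\mapsto\bar f$ be the involution of $\K_{c+1,1}$ which reverses $I$ in both the source and the target.

\begin{thm}\label{knots}
$\lambda\colon\pi_{2c-4}\K_{c+1,1}\to\Z$ is an isomorphism, and $\lambda[r]=\pm1$. The generator $\rho$ corresponding to $[r]$ satisfies $\bar\rho=(-1)^c\rho$.
\end{thm}

\begin{proof}
Up to sign, $[r]$ does not depend on the immersion in Definition~\ref{defs}. To see this, reparametrise two such immersions so that their $t_i$ agree. The linear homotopy between them retains both double points. It can be perturbed, retaining them, to avoid every other degeneracy, because these have co-dimension at least $c-1\geq2$.

So we may use a convenient immersion in $\R^c\times I$, made of three consecutive pieces.
\begin{itemize}
\item The \emph{head} runs from $(0,0)$ to $(-e_1,\frac12)$. It leaves the axis $0\times I$ below height $\frac14$ and does not return to it.
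\item The \emph{bridge} runs from $(-e_1,\frac12)$ to $(e_1,\frac12)$ at heights at least $\frac12$. It is vertical near its ends, and in between projects injectively to the segment from $-e_1$ to $e_1$. It crosses the axis horizontally at height $\frac34$.
\item The \emph{tail} runs from $(e_1,\frac12)$ to $(0,\frac14)$, where it first meets the axis, and then follows the axis to the top.
\end{itemize}
Except for that last vertical segment, the head and tail have height at most $\frac12$. Their projections lie in the open unit ball together with $\mp e_1$ respectively. These projections meet only at $0$ and at one other point, over which the head and tail intersect with independent horizontal tangents. That intersection is $f(t_1)=f(t_3)$. The bridge meets the axis at $f(t_2)=f(t_4)$.

The circular arcs from $-e_1$ to $e_1$ in $S^c$ are parametrised by $S^{c-1}$, and they foliate $S^c\setminus\{\pm e_1\}$. Delete a small open disc of arcs around the straight segment, leaving $D^{c-1}$. Let the projection of the bridge run along any of the remaining arcs, and resolve the first double point as usual. This gives a family $D^{c-1}\times S^{c-2}\to\X$, standard near both ends, whose boundary is homotopic to $r$.

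A hit occurs only for the circular arc through $\infty$. It occurs once, transversally, on the bridge, whose projection then avoids the open unit ball. A crossing enclosing this hit must be between the head and the tail. The crossings over $0$ are not wrong. The other crossing survives only when the first double point is resolved straight up or straight down. Exactly one of these two is wrong, and it is a transverse solution of \eqref{count}. Hence $\lambda[r]=\pm1$, and Proposition~\ref{cyclic} shows that $\lambda$ is an isomorphism.

Reversing $I$ in this family gives a family bounded by $\bar r$. The solutions of \eqref{count} correspond under $(s,t,u)\mapsto(1-t,1-s,1-u)$. This map preserves orientation. It also exchanges $g(s)$ with $g(t)$, which multiplies the co-orientation of the diagonal by $(-1)^c$. So $\lambda[\bar r]=(-1)^c\lambda[r]$.
\end{proof}

\section{Graphing and the parity of the co-dimension}\label{parity}

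It remains to find the kernel of the first graphing map, that is, to decide which families of long knots are null-concordant. This is the step for which \cite{Bud} uses Haefliger's computation. The next proposition is an analogue of the classical fact that slice knots have Arf invariant zero. For other geometric formulas for the integer Haefliger invariant see \cite{Sak,GT}. A mod $2$ count on the quotient of a configuration space by an involution also appears, for $2$--knots in $S^4$, in \cite{Tor}.

\begin{prop}\label{slice}
On the image of $\pi_{2c-4}\PE_{c+2,2}\to\pi_{2c-4}\K_{c+1,1}$, the invariant $\lambda$ is zero if $c$ is odd, and is even if $c$ is even.
\end{prop}

\begin{proof}
Let $k=2c-3$. By Theorem~\ref{conn}, a $(k-1)$--sphere in $\PE_{c+2,2}$ bounds a disc $F_b$, $b\in D^k$, in $\X_{c+2,2}$. Take it to be generic, and write
\[F_b=(w,y),\qquad w\colon I^2\to I^2,\quad y\colon I^2\to S^c.\]
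The top edges form a disc in $\X_{c+1,1}$, with projection $y$ and with height the first coordinate of $w$. This disc computes the value of $\lambda$ in question.

Let $M$ be the set of $(b,z_0,z_1,u)$, with $z_0\neq z_1$ in $I^2$ and $0\leq u\leq1$, such that
\[y(z_0)=y(z_1),\qquad y\bigl((1-u)z_0+uz_1\bigr)=\infty,\qquad w(z_1)-w(z_0)\in\R_{<0}\,(z_1-z_0).\]
The last condition is one equation, $\Delta=\det\bigl(z_1-z_0,\,w(z_1)-w(z_0)\bigr)=0$, together with an open condition. There are $2c+1$ equations in $k+5=2c+2$ unknowns.

\emph{Compactness.} The vector $w(z_1)-w(z_0)$ cannot tend to zero while $z_0$ and $z_1$ stay apart, since $F_b$ is an embedding. Suppose the two points collide at $z$, in the direction $v$. Then
\[y(z)=\infty,\qquad dy(v)=0,\qquad\det\bigl(v,dw(v)\bigr)=0.\]
For interior $z$ these are $2c+1$ equations in $2c$ unknowns $(b,z,v)$. For $z$ on the top edge, the first two conditions are already $2c$ equations in $2c-1$ unknowns. On the other edges $y\neq\infty$. So there are no collisions, and $M$ is compact.

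\emph{Boundary.} There are no solutions over $\partial D^k$. Suppose just one of $z_0,z_1$ lies on a given edge of the square. Then the components of $z_1-z_0$ and $w(z_1)-w(z_0)$ normal to that edge are non-zero and have the same sign, so there is no solution. On the bottom and sides $w$ is the identity, so there is no solution with both points on one of those edges. The same argument excludes the standard collars of those edges, so transversality applies. Apart from $u=0,1$, the boundary of $M$ thus consists of the solutions with both points on the top edge.

Near such a solution write $z_i=(x_i,1-d_i)$ and $w(z_i)=(\xi_i,1-a_id_i)$. The $a_i$ are smooth and positive, because $F_b$ is transverse to the top. Put $\kappa=-(\xi_1-\xi_0)/(x_1-x_0)>0$. Then
\[\Delta=(x_1-x_0)\bigl((a_0+\kappa)d_0-(a_1+\kappa)d_1\bigr).\]
So $\Delta=0$ determines $d_1$ as a positive multiple of $d_0$, and $M$ is a $1$--manifold with boundary, having $d_0$ as an inward coordinate. The boundary points with $x_0<x_1$ are exactly the solutions of \eqref{count} for the top edges. At all of them $\partial\Delta/\partial d_1<0$, so their boundary orientations agree with their signs in $\lambda$, up to one overall sign.

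As in Lemma~\ref{lambda}, the faces $u=0$ and $u=1$ are the same set with opposite orientations. Glue them together. The result is a compact oriented $1$--manifold $\widehat M$ with only the top boundary remaining.

\emph{Symmetry.} The map $(b,z_0,z_1,u)\mapsto(b,z_1,z_0,1-u)$ is a free involution of $\widehat M$. Exchanging the two planar variables preserves orientation, and $u\mapsto1-u$ reverses it. The co-orientation of the diagonal in $S^c\times S^c$ is multiplied by $(-1)^c$. The other two equations are unchanged. So the involution multiplies the orientation of $\widehat M$ by $(-1)^{c+1}$.

The quotient is a compact $1$--manifold whose boundary is the set counted by $\lambda$. Hence $\lambda$ is even. If $c$ is odd, the quotient is oriented, and $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{conn} gives the connectivity of $\PE_{n,j}$. By Lemma~\ref{graph}, the map
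\[\gr\colon\pi_{i+1}\K_{n-1,j-1}\to\pi_i\K_{n,j}\]
is then onto for $i\leq2c-5$, and bijective for $i\leq2c-6$. For $i=0$ it is a homomorphism to the connect-sum monoid. This proves (1).

Consequently, for $i\leq2c-j-3=2n-3j-3$, iterated graphing maps $\pi_{i+j-1}\K_{c+1,1}$ onto $\pi_i\K_{n,j}$. Since $\K_{c+1,1}\simeq\PE_{c+1,1}$ is $(2c-5)$--connected, (2) follows.

For $i=2c-j-3$ the sequence of graphing maps is
\[\Z\rho=\pi_{2c-4}\K_{c+1,1}\twoheadrightarrow\pi_{2c-5}\K_{c+2,2}\xrightarrow{\ \cong\ }\pi_{2c-6}\K_{c+3,3}\xrightarrow{\ \cong\ }\cdots\xrightarrow{\ \cong\ }\pi_{2c-j-3}\K_{n,j},\]
where the first group is given by Theorem~\ref{knots}. The kernel of the first map is the image of $\pi_{2c-4}\PE_{c+2,2}$. By Proposition~\ref{slice}, this kernel is zero for odd $c$, and is contained in $2\Z\rho$ for even $c$.

Finally, view $\K_{c+2,2}$ as a space of long embeddings $\R^2\to\R^2\times\R^c$. Rotations of $\R^2$ act on it by conjugation, fixing the base-point, so the half turn acts trivially on homotopy groups. The half turn takes the graph of a loop $\gamma_t$ to the graph of $\bar\gamma_{1-t}$. Hence
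\[\gr(\rho)=-\gr(\bar\rho)=-(-1)^c\,\gr(\rho).\]
For even $c$ this gives $2\,\gr(\rho)=0$, so the kernel is exactly $2\Z\rho$. This proves (3).
\end{proof}

The other parts of \cite[Proposition 3.9]{Bud} are formal consequences. Let $V_{m,l}$ denote the Stiefel manifold of $l$--frames in $\R^m$. It is $(m-l-1)$--connected. For $l\geq2$, the group $\pi_{m-l}V_{m,l}$ is $\Z$ if $m-l$ is even and $\Z_2$ if $m-l$ is odd.

\begin{cor}
Let $j\geq1$ and $n-j\geq3$.
\begin{enumerate}
\item Every element of $\pi_0\K_{n,j}$ is an $i$--fold graph, where $i=\min\{j,\,2n-2j-4\}$. In particular $\pi_0\K_{n,j}$ is a group.
\item The space $\Emb(D^j,D^n)$ of neat embeddings is $\min\{2n-2j-5,\,n-j-1\}$--connected, and so is $(n-j-2)$--connected.
\item $\pi_i\Emb(S^j,S^n)\cong\pi_i\K_{n,j}\times\pi_iV_{n+1,j+1}$ for all $i$.
\item $\pi_i\Emb(S^j,\R^n)\cong\pi_i\K_{n,j}\times\pi_iV_{n,j+1}$ for all $i$.
\end{enumerate}
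\end{cor}

\begin{proof}
Part (1) iterates Theorem~\ref{main}(1). For the rest, use the fibrations of \cite[Section 2]{Bud}, which come from taking the $1$--jet at a point of the sphere $\partial D^j$ or $S^j$. Linearising near that point and projecting stereographically from its image identifies the fibres.

For $\Emb(D^j,D^n)$ the base is $V_{n,j}$ and the fibre is $\PE_{n,j}$, up to equivalence, which gives (2). For $\Emb(S^j,S^n)$ the base is $V_{n+1,j+1}$ and the fibre is $\K_{n,j}$. Linear embeddings provide a section, which gives (3).

For $\Emb(S^j,\R^n)$ the base is $V_{n,j}$. The fibre is equivalent to the space $Y$ of pairs consisting of a long embedding and a point in its complement. The linear embeddings form the sub-fibration $S^{c-1}\to V_{n,j+1}\to V_{n,j}$. Its fibre is equivalent to the fibre of $Y\to\K_{n,j}$ over the standard embedding. Thus
\[\pi_i\bigl(\Emb(S^j,\R^n),V_{n,j+1}\bigr)\cong\pi_i(Y,S^{c-1})\cong\pi_i\K_{n,j}.\]
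A point far from the knotted region gives a section of $Y\to\K_{n,j}$, which splits the exact sequence of the pair.
\end{proof}

With Theorem~\ref{main}, parts (3) and (4) give the connectivity and first non-trivial homotopy groups of both spaces of spherical embeddings. They amend the tables of \cite[Proposition 3.9(3),(4)]{Bud} in two places. The Stiefel manifold first contributes to $\Emb(S^j,S^n)$ in degree $n-j$, rather than $n-j-1$. Its first contribution to $\Emb(S^j,\R^n)$ is $\Z_2$, rather than $\Z$, when $n-j$ is even.

\end{document}
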